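\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\bR}{\underline{R}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Bounds for Homogeneous Depth-3 Circuits\\ via Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(n,d)$ be the least top fan-in of a homogeneous depth-$3$ circuit computing an entry of the product of $d$ matrices of dimension $n\times n$. Kumar, Maheshwari and Sarma proved that $R(n,d)\ge n^{d-1}/2^d$, and the expansion into monomials gives $R(n,d)\le n^{d-1}$. We close this exponential gap for large matrices. Our results are the following.
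\begin{itemize}
\item Our main result is that $R(n,d)\ge\sqrt{2\pi d}\cdot n^{d-1}/2^d$, and that this bound is optimal, including the constant: it is attained up to a factor $1+O(d^{-1/4})$ whenever $n\ge d^{Cd}$, for an absolute constant $C$. For odd $d$, the lower bound assumes characteristic zero or greater than $d$.
\item For all $n$ and $d$ and over every field, $R(n,d)=\Omega\big(\sqrt{\min\{n,d\}}\,(n+1)^{d-1}/2^d\big)$. Moreover, $R(n,d)=n^{d-1}/2^{d-o(d)}$ whenever $n$ and $d$ both tend to infinity.
\item For each fixed $d\ge4$ we find the exact asymptotics of the border version of $R(n,d)$. It follows that for odd $d\ge5$ no rank method can prove our main lower bound.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Homogeneous depth-$3$ circuits, that is, sums of products of linear forms, are among the first models of arithmetic computation for which strong lower bounds were found. A standard test polynomial for them is the iterated matrix multiplication polynomial $\IMM_{n,d}$, the $(1,1)$ entry of a product of $d$ generic $n\times n$ matrices. We write $R(n,d)$ for the least number of product gates in such a circuit for $\IMM_{n,d}$. This number is also known as the Chow rank of $\IMM_{n,d}$.

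Nisan and Wigderson~\cite{NW} introduced the method of partial derivatives and obtained $R(n,d)=\Omega(n^{d-1}/d!)$. Kumar, Maheshwari and Sarma~\cite{KMS} raised this to $n^{d-1}/2^d$ using their max-rank measure. They compared it with the upper bound $n^{d-1}$ given by the list of monomials, which leaves a gap of $2^d$.

Later lower bounds for this polynomial have reached much stronger models. These include homogeneous circuits of depth four~\cite{KS} and five~\cite{OAI}, and general circuits of constant depth~\cite{LST,Forbes}. The exponent of $n$ in those bounds is $O(\sqrt d)$, so they do not narrow the gap. To our knowledge, the bound of~\cite{KMS} is still the best one stated for homogeneous depth three.

In this work we strengthen that bound and show that the strengthened bound is the truth.

\begin{theorem}[Main Result]\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Suppose that $d$ is even, or that the characteristic of the field is zero or greater than $d$. Then for every $n$,
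\[
R(n,d)\ \ge\ \frac{2\,n^{d-1}}{\binom{d}{\lfloor d/2\rfloor}}\ \ge\ \sqrt{2\pi d}\cdot\frac{n^{d-1}}{2^d}.
\]
\item[(b)] There is an absolute constant $C$ such that, over every field and for every $n\ge d^{Cd}$,
\[
R(n,d)\ \le\ \big(1+O(d^{-1/4})\big)\sqrt{2\pi d}\cdot\frac{n^{d-1}}{2^d}.
\]
\end{enumerate}
\end{theorem}

For odd $d$ in small characteristic, we prove (a) with the loss of a factor $2$. Hence $R(n,d)=\Theta(\sqrt d\,n^{d-1}/2^d)$ over every field when $n\ge d^{Cd}$. In particular, the exponential loss in~\cite{KMS} is not a weakness of the method. The monomial expansion, although optimal among set-multilinear depth-$3$ circuits, is exponentially far from optimal among homogeneous ones.

The lower bound applies to circuit size as well. The optimality statement concerns the top fan-in, which is the quantity bounded in~\cite{KMS}. Counting each linear form as a further gate changes the count by a factor $O(d)$.

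Our second result places no restriction on the relative size of $n$ and $d$.

\begin{theorem}\label{thm:all}
Over every field, for all $n\ge1$ and $d\ge2$,
\[
R(n,d)\ \ge\ \frac12\sqrt{\frac{nd}{n+d}}\cdot\frac{(n+1)^{d-1}}{2^d}.
\]
For all sufficiently large $n$ and all $d\ge 2$, we have $R(n,d)=O\big(\sqrt d\cdot 2^{\epsilon_n d}\cdot n^{d-1}/2^d\big)$, where $\epsilon_n=O\big((\log\log n)^2/\log n\big)$.
\end{theorem}

For constant $n$ this lower bound exceeds that of~\cite{KMS} by a factor $2^{\Omega(d)}$. For example, at $n=2$ it is $\Omega((3/2)^d)$, where the earlier bound is trivial. We do not determine $R(n,d)$ for constant $n$.

Our third result concerns the least top fan-in $\bR(n,d)$ of circuits that approximate $\IMM_{n,d}$ in the sense of border complexity.

\begin{theorem}\label{thm:border}
Fix a field and $d\ge4$. As $n\to\infty$,
\[
\bR(n,d)=(1+o(1))\,\frac{n^{d-1}}{\beta_d},\qquad
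\beta_d=\begin{cases}\frac12\binom{d}{d/2}& d\text{ even},\\[3pt] \binom{d}{(d-1)/2}& d\text{ odd}.\end{cases}
\]
\end{theorem}

For odd $d$ this is half the bound in Theorem~\ref{thm:main}(a). Rank methods, including partial derivatives and max-rank, cannot distinguish $R$ from $\bR$. So for odd $d\ge5$ our lower bound is beyond their reach.

The lower bounds for even $d$ and in Theorem~\ref{thm:all} come from a careful count within the method of~\cite{NW}, using the split into odd and even matrices that also appears in~\cite{KMS}. For odd $d$ we add a new step: the derivatives span a totally isotropic subspace of a nondegenerate bilinear form.

The upper bounds draw on ideas from fast matrix multiplication. Winograd~\cite{Win} used commutativity to get two useful monomials out of one product $(y_1+z_2)(y_2+z_1)$, and his identity gives $R(n,4)\le n^3/2+O(n^2)$. Pan's trilinear aggregation~\cite{Pan} merges several independent matrix products into one sum by permuting their indices. Coppersmith and Winograd~\cite{CW} cancel unwanted terms at the price of two extra values per index. The closest recent work is that of Solomonik and Bl\"aser~\cite{SB}, who aggregate many trilinear contractions exactly by splitting the indices into coordinates and adding two weighted values to each coordinate. We use these devices. What we add is that each of about $2^d/\sqrt{2\pi d}$ independent products distributes its $d$ matrices over the $d$ factors of a gate in its own order. We reduce the cancellation of all cross terms to an intersection property of these orders, and we construct families of orders of asymptotically optimal size.

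Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:tool} develops the aggregated product. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two parts of Theorem~\ref{thm:main}. Theorems~\ref{thm:all} and~\ref{thm:border} are proved in Sections~\ref{sec:all} and~\ref{sec:border}.

\section{Preliminaries}\label{sec:prelims}

Let $\F$ be a field. Only the first row of the first matrix and the first column of the last matrix matter, so we write
\[
\IMM_{n,d}=X^1X^2\cdots X^d .
\]
Here $X^1$ is a $1\times n$ matrix, $X^d$ is an $n\times1$ matrix, the others are $n\times n$, and all entries are distinct variables.

As in~\cite{KMS}, a $\Sigma\Pi\Sigma$ circuit is \emph{homogeneous} if its bottom gates compute linear forms without constant terms. If it computes a form of degree $d$, then its product gates of other degrees may be deleted. Thus $R(n,d)$ is the least $K$ for which
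\begin{equation}\label{eq:circuit}
\IMM_{n,d}=\sum_{t=1}^K\prod_{j=1}^d\ell_{t,j}
\end{equation}
with nonzero linear forms $\ell_{t,j}$. We define $\bR(n,d)$ as the least $K$ for which some polynomial $\IMM_{n,d}+\varepsilon g$, where $g$ has coefficients in $\F[\varepsilon]$, is a sum of $K$ products of $d$ linear forms over $\F(\varepsilon)$.

We call the elements of $[d]$ \emph{layers}, and we write $\Odd$ and $\Even$ for the sets of odd and even layers. For $i\in[d-1]$, \emph{joint} $i$ is the summation index shared by $X^i$ and $X^{i+1}$. A set $A\subseteq[d]$ is a \emph{cover} if it meets $\{i,i+1\}$ for every joint $i$. Throughout, $k=\lfloor d/2\rfloor$.

\begin{observation}\label{obs:covers}
Every cover has at least $k$ elements. For even $d$, the covers of size $k$ are the sets $\{2,4,\dots,2j\}\cup\{2j+1,2j+3,\dots,2k-1\}$ with $0\le j\le k$. For odd $d$, the only cover of size $k$ is $\Even$.
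\end{observation}
\begin{proof}
A cover meets each of $\{1,2\},\dots,\{2k-1,2k\}$. A cover of size $k$ takes exactly one layer from each pair and nothing else. If it takes $2j-1$ and $2j<d$, then it must also take $2j+1$. Both descriptions follow.
\end{proof}

We use two standard facts. The first is that $\binom dk\le2^d\sqrt{2/(\pi d)}$, with equality up to a factor $1+O(1/d)$. The second is the spectrum of the Kneser graph.

\begin{lemma}[\cite{Lov}; see also {\cite[Section 9.4]{GR}}]\label{lem:kneser}
Let $D_k$ be the $0/1$ matrix indexed by the $k$-subsets of $[2k+1]$ whose $(S,S')$ entry is $1$ exactly when $S\cap S'=\emptyset$. Its real eigenvalues are $(-1)^i(k+1-i)$ for $0\le i\le k$. In particular, $D_k$ is invertible over every field of characteristic zero or greater than $k+1$.
\end{lemma}

\section{The Aggregated Product \& Its Properties}\label{sec:tool}

This section builds a circuit that computes $M$ independent copies of $\IMM_{N,d}$ with only slightly more than $N^{d-1}$ products. We assume that $d\ge4$ and $M\le2^d$. We fix an integer $q\ge2$ with $q\ne1$ in $\F$, and we put
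\[
B=640d,\qquad r=7B,\qquad N=q^r .
\]
The first ingredient is the cancellation device mentioned in the introduction (compare~\cite{CW,SB}).

\begin{proposition}\label{prop:weights}
There are vectors $v_1,\dots,v_{q+2}\in\F^q$ and weights $w_1,\dots,w_{q+2}\in\F$ such that $\sum_jw_j=0$, $\sum_jw_jv_j=0$, and $G=\sum_jw_jv_jv_j^{\mathsf T}$ is invertible.
\end{proposition}
\begin{proof}
Take the $q$ unit vectors with weight $1$, the all-ones vector with weight $-1$, and the zero vector with weight $1-q$. Then $G$ is the identity minus the all-ones matrix, and $\det G=1-q\neq0$.
\end{proof}

The second ingredient is a superimposed code in the sense of~\cite{KaSi}.

\begin{proposition}\label{prop:code}
There are sets $P_1,\dots,P_B\subseteq[M]$ with the following property. For every $a\in[M]$ and every $Z\subseteq[M]\setminus\{a\}$ with $|Z|\le6$, some $P_\beta$ contains $a$ and is disjoint from $Z$.
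\end{proposition}
\begin{proof}
Choose the sets uniformly and independently. A given pair $(a,Z)$ fails with probability at most $(1-2^{-7})^{B}\le e^{-5d}$. There are at most $M^7\le2^{7d}<e^{5d}$ pairs.
\end{proof}

We now split every joint into $r$ coordinates, in a way that depends on the copy. The set of \emph{coordinates} is
\[
\mathcal C=[d-1]\times\{-3,\dots,3\}\times[B].
\]
The \emph{type} of the coordinate $(i,h,\beta)$ is $(h,\beta)$. Copy $a\in[M]$ assigns coordinates to joints by the rule
\[
\phi_a(i,h,\beta)=\begin{cases}i&\text{if }a\in P_\beta,\\ i+h\pmod{d-1}&\text{otherwise.}\end{cases}
\]
In every copy, each joint receives exactly one coordinate of each of the $r$ types.

For $t\in[q+2]^{\mathcal C}$, let $w(t)=\prod_{c\in\mathcal C}w_{t(c)}$. For a joint $i$, let
\[
u_{a,i}(t)=\bigotimes_{c:\ \phi_a(c)=i}v_{t(c)}\ \in\ \F^N ,
\]
with the tensor factors ordered by type. Put $u_{a,0}(t)=u_{a,d}(t)=1$. Let $X_a^1,\dots,X_a^d$ be the matrices of the $a$-th copy of $\IMM_{N,d}$, and define the linear forms
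\[
L_{a,s}(t)=u_{a,s-1}(t)^{\mathsf T}\,X_a^s\,u_{a,s}(t).
\]

\begin{definition}[Aggregated Product]
For permutations $\sigma_1,\dots,\sigma_M$ of $[d]$, the aggregated product is
\[
\Phi=\sum_{t\in[q+2]^{\mathcal C}}w(t)\prod_{j=1}^d\Big(\sum_{a=1}^ML_{a,\sigma_a^{-1}(j)}(t)\Big).
\]
\end{definition}

Thus copy $a$ places its layer $s$ in factor $\sigma_a(s)$, and $\Phi$ is a sum of $(q+2)^{r(d-1)}$ products of $d$ linear forms.

To expand $\Phi$ we choose one copy in each factor. Such a choice is a \emph{pattern}: a tuple $A=(A_1,\dots,A_M)$ of sets of layers such that the sets $\sigma_a(A_a)$ are pairwise disjoint with union $[d]$. Then
\[
\Phi=\sum_A\Phi_A,\qquad \Phi_A=\sum_tw(t)\prod_{a=1}^M\prod_{s\in A_a}L_{a,s}(t).
\]
A pattern is \emph{pure} if $A_a=[d]$ for some $a$, and \emph{mixed} otherwise.

\begin{proposition}\label{prop:pure}
If $A_a=[d]$, then $\Phi_A=X_a^1HX_a^2H\cdots HX_a^d$, where $H=G^{\otimes r}$.
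\end{proposition}
\begin{proof}
We have $\prod_sL_{a,s}=X_a^1(u_{a,1}u_{a,1}^{\mathsf T})X_a^2\cdots(u_{a,d-1}u_{a,d-1}^{\mathsf T})X_a^d$. The sets $\phi_a^{-1}(i)$ partition $\mathcal C$, so the sum over $t$ can be taken separately at each joint. Each joint contributes $G^{\otimes r}$.
\end{proof}

The next lemma is the heart of the construction. For a pattern $A$, let $e(A)=\sum_a|A_a\cap\{1,d\}|$. Every monomial of $\Phi_A$ has degree $e(A)$ in the variables of the two end layers.

\begin{lemma}\label{lem:mixed}
Let $A$ be a mixed pattern with $\Phi_A\ne0$. Then there are copies $a\ne b$ such that $A_a$ and $A_b$ are both covers. Moreover $e(A)\le2$. If $e(A)=2$, then $A_a,A_b\in\{\Odd,\Even\}$ and every other $A_z$ is empty.
\end{lemma}
\begin{proof}
Write $\deg_a(i)=|A_a\cap\{i,i+1\}|$ and $\deg(i)=\sum_a\deg_a(i)$. Fix a coordinate $c$ and the values of $t$ away from $c$. As a function of the vector $v_{t(c)}$, the product $\prod_a\prod_{s\in A_a}L_{a,s}(t)$ is a homogeneous polynomial of degree $\sum_a\deg_a(\phi_a(c))$. If this degree is $0$ or $1$, then the weighted sum over $t(c)$ vanishes by Proposition~\ref{prop:weights}. Since $\Phi_A\neq 0$,
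\begin{equation}\label{eq:two}
\sum_a\deg_a(\phi_a(c))\ge2\qquad\text{for every }c\in\mathcal C.
\end{equation}

Coordinates with $h=0$ give $\deg(i)\ge2$ for every joint $i$. The pattern selects $d$ layers in total. An end layer touches one joint and every other layer touches two. Hence
\begin{equation}\label{eq:slack}
\sum_{i=1}^{d-1}(\deg(i)-2)=2d-e(A)-2(d-1)=2-e(A).
\end{equation}
It follows that $e(A)\le2$ and that $\deg(i)\le4$ for all $i$. Call a joint \emph{tight} if $\deg(i)=2$. At most two joints are not tight, and $d-1\ge3$, so a tight joint exists.

We claim that
\begin{equation}\label{eq:compare}
\deg_a(i)\ge\deg_a(i')\qquad\text{for every copy $a$, whenever $i'$ is tight and $|i-i'|\le3$.}
\end{equation}
Let $Z$ be the set of copies $z\ne a$ with $\deg_z(i)+\deg_z(i')>0$. Then $|Z|\le4+2=6$. Choose $P_\beta$ containing $a$ and disjoint from $Z$, and consider the coordinate $c=(i,i'-i,\beta)$. In~\eqref{eq:two}, copy $a$ contributes $\deg_a(i)$. A copy $z\in Z$ contributes $\deg_z(i')$. Any other copy $z$ has $\phi_z(c)\in\{i,i'\}$, so it contributes $0=\deg_z(i')$. Therefore $\deg_a(i)+(2-\deg_a(i'))\ge2$, which is~\eqref{eq:compare}.

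Consecutive tight joints are at distance at most $3$. By~\eqref{eq:compare}, $\deg_a$ therefore takes the same value $\delta_a$ at all tight joints, and $\sum_a\delta_a=2$. Every joint is within distance $2$ of a tight one, so $\deg_a(i)\ge\delta_a$ for all $i$. If some $\delta_a$ were $2$, then $A_a=[d]$ and the pattern would be pure. Hence $\delta_a=\delta_b=1$ for two distinct copies, and $A_a$ and $A_b$ are covers.

Finally, if $e(A)=2$, then all joints are tight by~\eqref{eq:slack}. In that case $\deg_a$ and $\deg_b$ are identically $1$, and every other $\deg_z$ is identically $0$. This gives the last assertion.
\end{proof}

\begin{definition}
Permutations $\sigma_1,\dots,\sigma_M$ of $[d]$ form an \emph{intersecting family} if $\sigma_a(A)\cap\sigma_b(A')\ne\emptyset$ for all $a\neq b$ and all covers $A,A'$.
\end{definition}

In an intersecting family the sets $\sigma_a(\Even)$ are distinct, so the assumption $M\le2^d$ holds automatically. From now on let $C=4\cdot4481$, so that $Cd\ge4(r+1)$.

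\begin{lemma}\label{lem:agg}
Suppose that there is an intersecting family of $M$ permutations of $[d]$, where $d\ge4$. Then for $n\ge d^{Cd}$,
\[
R(n,d)\le(1+O(\eta))\,\frac{n^{d-1}}{M},\qquad\text{where }\eta=\frac{d^2}{n^{1/(r+1)}}\le\frac1{d^2}.
\]
\end{lemma}
\begin{proof}
Let $q$ be one of $\lfloor n^{1/(r+1)}\rfloor$ and $\lfloor n^{1/(r+1)}\rfloor-1$, chosen so that $q\ne1$ in $\F$. Then $q\ge d^3$ and $N=q^r\le n/q$.

The sets $\sigma_a(A_a)$ of a pattern are disjoint, so Lemma~\ref{lem:mixed} shows that $\Phi_A=0$ for every mixed pattern. Substitute $X_a^sH^{-1}$ for $X_a^s$, for all $a$ and all $s<d$. By Proposition~\ref{prop:pure}, this turns $\Phi$ into
\begin{equation}\label{eq:sum}
\sum_{a=1}^MX_a^1X_a^2\cdots X_a^d ,
\end{equation}
which is therefore a sum of $(q+2)^{r(d-1)}=N^{d-1}(1+2/q)^{r(d-1)}$ products of $d$ linear forms.

Let $m=\lceil n/N\rceil$. Pad the matrices of $\IMM_{n,d}$ with zeros to dimension $mN$, and cut each joint into $m$ blocks of size $N$. This writes $\IMM_{n,d}$ as a sum of $m^{d-1}$ substitution instances of $\IMM_{N,d}$. Any $M$ or fewer of them add up to a substitution instance of~\eqref{eq:sum}. Hence
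\[
R(n,d)\le\lceil m^{d-1}/M\rceil\,N^{d-1}(1+2/q)^{r(d-1)}.
\]
We have $mN\le(1+1/q)n$. Also $m\ge q$, so $m^{d-1}\ge qM$ and the ceiling costs a factor at most $1+1/q$. The right side is thus at most
\[
(1+1/q)^d(1+2/q)^{r(d-1)}\,\frac{n^{d-1}}M=(1+O(d^2/q))\,\frac{n^{d-1}}M.\qedhere
\]
\end{proof}

\section{Lower Bounds against Homogeneous Depth-3 Circuits}\label{sec:lower}

For $S\subseteq[d]$, let $\cut(S)$ be the number of joints $i$ such that exactly one of $i$ and $i+1$ lies in $S$. We begin with a count of partial derivatives in the manner of~\cite{NW}.

\begin{lemma}\label{lem:count}
Over every field and for every $0\le j\le d$,
\[
R(n,d)\ \ge\ \bR(n,d)\ \ge\ \binom dj^{-1}\sum_{|S|=j}n^{\cut(S)}.
\]
\end{lemma}
\begin{proof}
The derivatives of order $j$ of a product of $d$ linear forms lie in the span of its $\binom dj$ subproducts of length $d-j$. Also, linearly independent derivatives of $\IMM_{n,d}$ remain independent over $\F(\varepsilon)$ when $\varepsilon g$ is added to it. So it suffices to exhibit $\sum_{|S|=j}n^{\cut(S)}$ independent derivatives of order $j$.

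Fix $S$. Give arbitrary values in $[n]$ to the joints cut by $S$, and give the value $1$ to the joints with both ends in $S$. These values select one variable in each layer of $S$. The derivative with respect to these variables is nonzero. Each of its monomials has one variable from every layer outside $S$, so it determines $S$ and the values at the cut joints. Different choices therefore give derivatives with disjoint sets of monomials.
\end{proof}

The sets $\Odd$ and $\Even$ cut every joint. For even $d$ they both have size $k$, whereas for odd $d$ only $\Even$ does. Taking $j=k$ gives the following, with $\beta_d$ defined as in Theorem~\ref{thm:border}.

\begin{corollary}\label{cor:count}
Over every field, $R(n,d)\ge\bR(n,d)\ge n^{d-1}/\beta_d$ for all $d\ge2$.
\end{corollary}

For odd $d$ we gain another factor of $2$ from the fact that certain derivatives vanish exactly.

\begin{lemma}\label{lem:odd}
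Let $d=2k+1\ge3$, and let the characteristic of $\F$ be zero or greater than $k+1$. Then $R(n,d)\ge2n^{d-1}/\binom dk$.
\end{lemma}
\begin{proof}
Write $f=\IMM_{n,d}$ and take an expression~\eqref{eq:circuit}. Extending the field if necessary, choose a vector $y$ such that $c_{t,j}=\ell_{t,j}(y)\ne0$ for all $t$ and $j$. Let $V$ be the vector space with coordinates indexed by the pairs $(t,S)$, where $t\in[K]$ and $S$ is a $k$-subset of $[d]$.

Let $\pi=(x_1,\dots,x_k)$ consist of one variable from each even layer. There are $n^{2k}=n^{d-1}$ such tuples. Define $\alpha_\pi\in V$ by
\[
\alpha_\pi(t,S)=\sum_{\text{bijections }g:[k]\to S}\ \prod_{i=1}^k\frac{\partial\ell_{t,g(i)}}{\partial x_i}.
\]
By the product rule,
\[
\partial_\pi f=\sum_{t,S}\alpha_\pi(t,S)\prod_{j\notin S}\ell_{t,j}.
\]
The tuple $\pi$ fixes the values of all joints, so the derivatives $\partial_\pi f$ are distinct monomials. Hence the vectors $\alpha_\pi$ are linearly independent, and their span $W$ has dimension $n^{d-1}$.

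Define a symmetric matrix $Q$ on $V$ as follows. Its entry at $((t,S),(t',S'))$ is $c_{t,j}$ if $t=t'$ and $[d]\setminus(S\cup S')=\{j\}$, and it is zero otherwise. Applying the product rule again, and writing $\partial_y$ for the derivative in direction $y$, we get
\[
\alpha_\pi^{\mathsf T}Q\,\alpha_{\pi'}=\partial_y\partial_{\pi'}\partial_\pi f .
\]
The right side is zero, because it differentiates twice in layer $2$ and $f$ is linear in that layer. So $W$ is contained in its orthogonal complement $W^\perp$ with respect to $Q$.

The matrix $Q$ is block diagonal. Its $t$-th block is $\big(\prod_jc_{t,j}\big)\,\Delta_tD_k\Delta_t$, where $\Delta_t$ is the diagonal matrix with entries $\prod_{j\in S}c_{t,j}^{-1}$. By Lemma~\ref{lem:kneser}, $Q$ is invertible. Therefore $\dim W\le\dim W^\perp=\dim V-\dim W$, that is, $2n^{d-1}\le K\binom dk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
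Use Corollary~\ref{cor:count} for even $d$ and Lemma~\ref{lem:odd} for odd $d$. Then apply $\binom dk\le2^d\sqrt{2/(\pi d)}$.
\end{proof}

\section{Matching Upper Bounds for Homogeneous Depth-3 Circuits}\label{sec:upper}

By Lemma~\ref{lem:agg}, it remains to find an intersecting family of size close to $\frac12\binom dk$. A simple family already comes within a factor $2$.

\begin{proposition}\label{prop:simple}
For every $d\ge4$ there is an intersecting family of size $\binom{d-2}{\lfloor(d-1)/2\rfloor}>\frac14\binom dk$.
\end{proposition}
\begin{proof}
For each $S\subseteq\{2,\dots,d-1\}$ of size $\lfloor(d-1)/2\rfloor$, take one permutation $\sigma_S$ that fixes $1$ and $d$ and maps the even layers of $\{2,\dots,d-1\}$ onto $S$. Suppose that $\sigma_S(A)\cap\sigma_{S'}(A')=\emptyset$ for covers $A,A'$. We show that $S=S'$, using Observation~\ref{obs:covers}.

If $d$ is even, both covers have size $k$ and their images are complementary. The cover containing $1$ must be $\Odd$. The other then contains $d$, so it is $\Even$. Hence $S=S'$.

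If $d$ is odd, one of the covers has size $k$, say $A=\Even$. Then $\sigma_{S'}^{-1}(S)$ is disjoint from $A'$, so it has no two consecutive elements. It is a $k$-subset of $\{2,\dots,2k\}$, so it equals $\Even$. Again $S=S'$.

Finally, the ratio of $\binom dk$ to the size of the family is $2(2k-1)/k$ for even $d$ and $2(2k+1)/(k+1)$ for odd $d$. Both are less than $4$.
\end{proof}

To remove the factor $2$, we force the images of the troublesome covers into a sparse collection of sets. Assume that $d$ is large, and put $p=\lfloor k^{1/4}\rfloor$. For a finite set $S$ of integers, let $\chi(S)\in\Z_p$ be the sum of its elements modulo $p$. Let $\#_c(S)$ be the number of its elements with residue $c$, and let
\[
D(S)=\sum_{c\in\Z_p}\big|\#_c(S)-k/p\big|.
\]
The following lemma is proved in Appendix~\ref{app:swap}.

\begin{lemma}\label{lem:swap}
Let $S$ and $T$ be disjoint sets of $u$ integers each, with $\chi(S)=\chi(T)$ and $D(S),D(T)\le k/(5p)$. Then they can be ordered as $s_1,\dots,s_u$ and $t_1,\dots,t_u$ so that
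\[
\chi(\{t_1,\dots,t_j,s_{j+1},\dots,s_u\})\in\{\chi(S),\chi(S)+1\}\qquad\text{for all }0\le j\le u.
\]
\end{lemma}

\begin{lemma}\label{lem:family}
For all sufficiently large $d$ there is an intersecting family of size at least $(1-O(d^{-1/4}))\cdot\frac12\binom dk$.
\end{lemma}
\begin{proof}
Let $\kappa=k$ if $d$ is even and $\kappa=k-1$ if $d$ is odd. We attach a permutation to almost every $\kappa$-subset $S$ of $[2k]$.

\medskip\noindent\textbf{Good sets.}
Call $S$ \emph{balanced} if $D(S)\le k/(10p)$. Let $g_c=\#_c([2k])$, so that $|g_c-2k/p|<1$. For a uniformly random $S$, the variable $\#_c(S)$ is hypergeometric. Its mean is within $1$ of $k/p$, and its variance is at most $g_c/4$. Hence $\mathbb E(\#_c(S)-k/p)^2\le k/p$ for large $k$, and the Cauchy--Schwarz inequality gives $\mathbb E\,D(S)^2\le pk$. By Markov's inequality, at most a fraction $100p^3/k$ of the sets are unbalanced.

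Let $\tau=\chi([2k])$. For $\gamma\in\Z_p$ write $\Gamma=\{\gamma,\gamma+1\}$. All but at most $6$ values of $\gamma$ satisfy $\tau\notin\Gamma+\Gamma$. Each $S$ satisfies $\chi(S)\in\Gamma\cup(\tau-\Gamma)$ for at most $4$ values of $\gamma$. By averaging, we can fix $\gamma$ such that $\tau\notin\Gamma+\Gamma$ and at most a fraction $4/(p-6)$ of the sets have $\chi(S)\in\Gamma\cup(\tau-\Gamma)$.

Call $S$ \emph{good} if it is balanced and $\chi(S)\notin\Gamma\cup(\tau-\Gamma)$. A fraction $1-O(k^{-1/4})$ of the $\kappa$-subsets are good.

Let $S$ be good, and put $U=[2k]\setminus S$. Then $D(U)\le D(S)+p$. So for large $k$, every residue occurs at least three times in each of $S$ and $U$. Moreover, a set obtained from $S$ or $U$ by deleting at most three elements has $D\le k/(10p)+p+3\le k/(5p)$, as Lemma~\ref{lem:swap} requires.

\medskip\noindent\textbf{Case 1: $d=2k$.}
Choose distinct $s_1,s_k\in S$ and distinct $t_1,t_k\in U$ with
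\[
\chi(S)-s_1+t_1\equiv\gamma\equiv\chi(U)-t_k+s_k\pmod p.
\]
The sets $S\setminus\{s_1,s_k\}$ and $U\setminus\{t_1,t_k\}$ then have the same value of $\chi$, namely $\gamma-t_1-s_k$. Lemma~\ref{lem:swap} orders them as $s_2,\dots,s_{k-1}$ and $t_2,\dots,t_{k-1}$ so that the sets
\[
S_j=\{t_1,\dots,t_j,s_{j+1},\dots,s_k\}
\]
satisfy $\chi(S_j)\in\Gamma$ for $1\le j\le k-1$. Define $\sigma_S(2j-1)=s_j$ and $\sigma_S(2j)=t_j$. By Observation~\ref{obs:covers}, the images of the covers of size $k$ are $S_0=S$, the \emph{interior} sets $S_1,\dots,S_{k-1}$, and $S_k=U$.

From each complementary pair of $k$-subsets that contains a good set, keep one good set. This leaves at least $(1-O(k^{-1/4}))\frac12\binom dk$ permutations. Suppose that two of them map some covers to disjoint sets. Both covers then have size $k$, and the images are complementary, so their values of $\chi$ add up to $\tau$. There are three possibilities.
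\begin{itemize}
\item Both images are interior. This contradicts $\tau\notin\Gamma+\Gamma$.
\item Exactly one is interior, and the other is $S$ or $U$ for a good $S$. Then $\chi(S)\in\tau-\Gamma$ or $\chi(S)\in\Gamma$, which contradicts goodness.
\item Neither is interior. Then both permutations come from the same complementary pair, which we have excluded.
\end{itemize}

\medskip\noindent\textbf{Case 2: $d=2k+1$.}
Now $|S|=k-1$ and $|U|=k+1$. Choose $s_1\in S$ and $t_1\in U$ with $\chi(S)-s_1+t_1\equiv\gamma$. Then choose distinct $y_1,y_2\in U\setminus\{t_1\}$ such that $S\setminus\{s_1\}$ and $U\setminus\{t_1,y_1,y_2\}$ have the same value of $\chi$. Lemma~\ref{lem:swap} orders these two sets so that
\[
S_j=\{t_1,\dots,t_j,s_{j+1},\dots,s_{k-1}\}
\]
satisfies $\chi(S_j)\in\Gamma$ for $1\le j\le k-1$. Here $S_0=S$. Define $\sigma_S(1)=y_1$, $\sigma_S(2)=d$, $\sigma_S(3)=y_2$, and
\[
\sigma_S(2k+2-2j)=s_j,\qquad\sigma_S(2k+3-2j)=t_j\qquad(1\le j\le k-1).
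\]
Note that $\sigma_S(\Even)=S\cup\{d\}$. We keep all good sets. Their number is
\[
(1-O(k^{-1/4}))\binom{2k}{k-1}=(1-O(k^{-1/4}))\,\frac{k}{2k+1}\binom dk .
\]

Suppose that $\sigma_{S'}(A')\cap\sigma_S(A)=\emptyset$ for covers with $|A'|\le|A|$. Then $|A'|\le k$, so $A'=\Even$. The $k$-set $I=\sigma_S^{-1}(S'\cup\{d\})$ is disjoint from $A$, so it has no two consecutive layers. It contains layer $2$, and hence avoids layers $1$ and $3$. It must therefore take exactly one layer from each of $\{4,5\},\dots,\{2k,2k+1\}$. Once it takes the odd layer of a pair, it takes the odd layer of every later pair. This says that $S'=S_j$ for some $0\le j\le k-1$. Since $S'$ is good, $\chi(S')\notin\Gamma$. So $j=0$ and $S'=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For large $d$, Lemmas~\ref{lem:agg} and~\ref{lem:family} give
\[
R(n,d)\le(1+O(d^{-1/4}))\cdot\frac{2n^{d-1}}{\binom dk},
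\]
and $2/\binom dk=(1+O(1/d))\sqrt{2\pi d}/2^d$. The finitely many remaining values of $d$ are covered by $R(n,d)\le n^{d-1}$, after enlarging the implied constant.
\end{proof}

For small $d$, Proposition~\ref{prop:simple} is more informative. It shows that for every fixed $d\ge4$ and all large $n$, the bound $2n^{d-1}/\binom dk$ of Theorem~\ref{thm:main}(a) is within a factor $2$ of the truth.

\section{Bounds for Matrices of Arbitrary Dimension}\label{sec:all}

When $n$ is small compared with $d$, sets of layers other than $\Odd$ and $\Even$ contribute most of the sum in Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:variance}
Let $\lambda=\sqrt{1+d/n}$. There is a $j$ such that $\sum_{|S|=j}n^{\cut(S)}\ge(n+1)^{d-1}/(2\lambda)$.
\end{lemma}
\begin{proof}
We have $\sum_{S\subseteq[d]}n^{\cut(S)}=2(n+1)^{d-1}$. Choose $S$ with probability proportional to $n^{\cut(S)}$. Put $\xi_s=1$ for $s\in S$ and $\xi_s=-1$ otherwise. At each joint the sign changes independently with probability $n/(n+1)$. Hence $\mathbb E\,\xi_s\xi_{s+h}=(-\rho)^h$, where $\rho=(n-1)/(n+1)$, and
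\[
\mathbb E(2|S|-d)^2=d+2\sum_{h=1}^{d-1}(d-h)(-\rho)^h
=\frac dn+\frac{2\rho\,(1-(-\rho)^d)}{(1+\rho)^2}\le\frac dn+\frac{2\rho}{1+\rho}\le\lambda^2 .
\]
So $|2|S|-d|<2\lambda$ with probability at least $3/4$. This event allows at most $2\lambda+1\le3\lambda$ values of $|S|$, and one of them has probability at least $1/(4\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound follows from Lemmas~\ref{lem:count} and~\ref{lem:variance}, since $\binom dj\le2^d/\sqrt d$.

For the upper bound, put $F(d)=nR(n,d)/(n/2)^d$, with $R(n,1)=1$. Summing over the value of one joint gives $R(n,d_1+d_2)\le nR(n,d_1)R(n,d_2)$. Hence $F(d_1+d_2)\le F(d_1)F(d_2)$.

Let $L$ be the largest integer with $L^{CL}\le n$, so that $L=\Theta(\log n/\log\log n)$. By Theorem~\ref{thm:main}(b), there is an absolute constant $C_1\ge2$ such that $F(\ell)\le C_1\sqrt\ell$ for $1\le\ell\le L$. Cut the $d$ layers into blocks of length $L$ and at most one shorter block. This gives
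\[
F(d)\le C_1\sqrt d\,\big(C_1\sqrt L\big)^{d/L},
\]
which is the claim with $\epsilon_n=\log_2(C_1\sqrt L)/L$.
\end{proof}

\section{Bounds for Approximating Circuits}\label{sec:border}

In an approximating circuit, the mixed patterns with $e(A)<2$ can be scaled away. A weaker condition on the permutations is then enough.

\begin{proof}[Proof of Theorem~\ref{thm:border}]
The lower bound is Corollary~\ref{cor:count}.

For the upper bound, choose $M=\beta_d$ permutations as follows. If $d$ is odd, let $\sigma_a(\Even)$ run through all $k$-subsets of $[d]$. If $d$ is even, let it run through one member of each complementary pair of $k$-subsets. In both cases, the $M$ unordered partitions $\{\sigma_a(\Odd),\sigma_a(\Even)\}$ of $[d]$ are distinct.

Suppose that a mixed pattern had $\Phi_A\ne0$ and $e(A)=2$. By Lemma~\ref{lem:mixed}, there would be $a\ne b$ such that $\sigma_a(A_a)$ and $\sigma_b(A_b)$ are complementary, with $A_a,A_b\in\{\Odd,\Even\}$. Then $a$ and $b$ would define the same partition, which is false. So every mixed pattern with $\Phi_A\ne0$ has $e(A)\le1$. The pure patterns have $e(A)=2$.

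Multiply the variables of layers $1$ and $d$ in every copy by $\varepsilon^{-1}$, and multiply $\Phi$ by $\varepsilon^2$. This multiplies each $\Phi_A$ by $\varepsilon^{2-e(A)}$. After the substitution of Lemma~\ref{lem:agg}, we obtain the polynomial~\eqref{eq:sum} plus a multiple of $\varepsilon$. The rest of the proof of that lemma only substitutes variables or zeros and adds circuits, so it applies unchanged. It yields $\bR(n,d)\le(1+O(\eta))n^{d-1}/\beta_d$, and $\eta\to0$ as $n\to\infty$.
\end{proof}

\paragraph{A limit on rank methods.}
A rank method takes a linear map $\Lambda$ from forms of degree $d$ to matrices, shows that $\rank\Lambda(T)\le\rho$ for every product $T$ of $d$ linear forms, and concludes that $R(n,d)\ge\rank\Lambda(\IMM_{n,d})/\rho$. The partial derivative bound has this form. So does the max-rank bound of~\cite{KMS}, once the best substitution is fixed.

Over an infinite field, the minors of order $\rho+1$ of $\Lambda(T)$ vanish identically in the coefficients of the linear forms. The bound $\rho$ therefore also holds over $\F(\varepsilon)$. Since $\rank\Lambda(f+\varepsilon g)\ge\rank\Lambda(f)$, the method in fact bounds $\bR(n,d)$ from below. By Theorem~\ref{thm:border}, for fixed odd $d\ge5$ every rank method falls short of Theorem~\ref{thm:main}(a) by a factor of at least $2-o(1)$ as $n\to\infty$.

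\appendix
\section{Proof of Lemma~\ref{lem:swap}}\label{app:swap}

It suffices to match $S$ with $T$ so that every pair $(s,t)$ has $t-s\equiv0$, $1$ or $-1\pmod p$, with equally many pairs of the last two kinds. Given such a matching, list the pairs with differences $1$ and $-1$ alternately, starting with $1$, and then list the pairs with difference $0$. Every partial sum of the differences is $0$ or $1$, as required.

Put $\delta=k/(5p)$. For $0\le c<p$, let $a_c=\#_c(S)$, $b_c=\#_c(T)$ and
\[
F_c=\sum_{c'\le c}(a_{c'}-b_{c'}).
\]
Since $\sum_c|a_c-b_c|\le2\delta$ and $\sum_c(a_c-b_c)=0$, we have $|F_c|\le\delta$ and $F_{p-1}=0$. Also
\[
\sum_cF_c=\sum_{c}(p-c)(a_c-b_c)\equiv\chi(T)-\chi(S)\equiv0\pmod p .
\]
The average $\bar F$ of the numbers $F_c$ is therefore an integer. The integers $f_c=F_c-\bar F$ satisfy
\[
|f_c|\le2\delta,\qquad\sum_cf_c=0,\qquad f_c-f_{c-1}=a_c-b_c ,
\]
where subscripts are read modulo $p$.

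If $f_c>0$, match $f_c$ elements of $S$ of residue $c$ with elements of $T$ of residue $c+1$. If $f_c<0$, match $|f_c|$ elements of $S$ of residue $c+1$ with elements of $T$ of residue $c$. This uses at most $|f_c|+|f_{c-1}|\le4\delta$ elements of residue $c$ in each set. Each set has at least $k/p-\delta=4\delta$ such elements, so the pairs can be chosen disjoint. Because $\sum_cf_c=0$, the differences $1$ and $-1$ occur equally often.

Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. The numbers of unmatched elements of residue $c$ in $S$ and in $T$ are
\[
a_c-f_c^+-f_{c-1}^-\qquad\text{and}\qquad b_c-f_{c-1}^+-f_c^- .
\]
Their difference is $a_c-b_c-f_c+f_{c-1}=0$. We match these remaining elements with each other, which completes the proof. \qed

\end{document}
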